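\documentclass{amsart}
\usepackage[a4paper, margin=3cm]{geometry}
\usepackage{amsfonts, amssymb, amsmath, amsthm, enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}^{n-1}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\ext}{\widehat{gd\sigma}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Sobolev forms of the Mizohata--Takeuchi inequality]{The range of exponents in the Sobolev form of the Mizohata--Takeuchi inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bennett and Nakamura placed the Mizohata--Takeuchi inequality for $\Sph$ in a scale of inequalities, indexed by $1\le q\le\infty$, in which the weight is measured by an $L^q$ Sobolev norm of its X-ray transform. They proved the local inequality for $q\le2$ in the plane, and the exponent $2$ has since been reached in all dimensions. We prove it for $q\le\frac{n+3}{2}-\frac1n$, and show that for every $q>n$ it fails by a power, even for nonnegative weights. In particular, in the plane it holds if and only if $q\le 2$.
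\end{abstract}

\maketitle

\section{Introduction and statements of results}
This paper asks for which exponents a family of weighted Fourier extension inequalities, introduced by Bennett and Nakamura \cite{BN}, is true. We recall the family and what is known about it in Section \ref{sub:back}. A positive result is stated in Section \ref{sub:pos} and a negative one in Section \ref{sub:neg}. The two meet when $n=2$.

\subsection{Background: the Mizohata--Takeuchi inequality and its Sobolev forms}\label{sub:back}
For $n\ge2$, the extension operator for the sphere and the X-ray transform are
$$
\ext(x)=\int_{\Sph}e^{ix\cdot\xi}g(\xi)\,d\sigma(\xi),\qquad Xw(\omega,v)=\int_\R w(v+s\omega)\,ds,
$$
where $\omega\in\Sph$ and $v\in\langle\omega\rangle^\perp$. By a \emph{weight} we mean a nonnegative Schwartz function on $\R^n$. For $1\le q\le\infty$ put
$$
[w]_q=\big\|(-\Delta_v)^{\frac{n-1}{2q}}Xw\big\|_{L^\infty_\omega L^q_v}.
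$$
The inequality proposed in \cite{BN} is that, for all $\varepsilon>0$, $R\ge1$, $g\in L^2(\Sph)$ and weights $w$,
\begin{equation}\label{SMT}
\int_{B_R}|\ext|^2w\lesssim_\varepsilon R^\varepsilon\,[w]_q\int_{\Sph}|g|^2.
\end{equation}
The case $q=\infty$ is the local Mizohata--Takeuchi conjecture. The norms $[w]_q$ all scale alike, and by Bernstein's inequality they decrease with $q$ on each dyadic frequency band. The aim is therefore to take $q$ as large as possible.

The main result of \cite{BN}, Theorem 1.7 there, gives \eqref{SMT} for $n=2$ and $1\le q\le2$. Bennett, Guti\'errez, Nakamura and Oliveira \cite{BGNO} reached $q=2$ in all dimensions and for general strictly convex surfaces, in a global form with $\dot H^s$ norms, $s<\frac{n-1}2$. See \cite{Tierney} for curves. We know of no result with $q>2$ in any dimension.

At the other end of the scale, Cairo \cite{Cairo} disproved the global Mizohata--Takeuchi conjecture. Cairo, Fenves, Kova\v{c}, Oliveira, Zakharov and Zhang \cite{CFKOZZ} recently showed that \eqref{SMT} with $q=\infty$ fails by a small power $R^\alpha$. For weights on $B_R$ that are smooth at unit scale one has $[w]_q\lesssim R^{(n-1)/q}\|Xw\|_\infty$, so in this way one can exclude only the very large exponents $q>(n-1)/\alpha$.

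\subsection{Estimates beyond $q=2$}\label{sub:pos}
Let
$$
q_n=\frac{n+3}{2}-\frac1n,\qquad\text{so that}\quad q_2=2,\quad q_3=\tfrac83,\quad q_4=\tfrac{13}4.
$$
\begin{theorem}\label{t:pos}
Let $n\ge2$. Then \eqref{SMT} holds for $1\le q\le q_n$.
\end{theorem}
For $n\ge3$, inverting the X-ray transform over all directions at once loses too much on small caps; see \cite[Theorem 7.2]{BN}. We instead invert it separately for each pair of caps in a Whitney decomposition, using only directions near their normals. The resulting bilinear estimate is proved by splitting $Xw$ according to its size. The large part is handled by the two-ends argument of Wolff \cite{Wolff} and Tao \cite{Tao}, and the small part by a theorem of Carbery, Iliopoulou and Wang \cite{CIW}.

\subsection{Counterexamples}\label{sub:neg}
\begin{theorem}\label{t:neg}
Let $n\ge2$ and $n<q\le\infty$. There is $\alpha=\alpha(n,q)>0$ such that, for arbitrarily large $R$, there are a nonzero weight $w$ and a nonzero $g\in L^2(\Sph)$ with
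$$
\int_{B_R}|\ext|^2w\ge R^{\alpha}\,[w]_q\int_{\Sph}|g|^2.
$$
\end{theorem}
\begin{corollary}
For $n=2$, the inequality \eqref{SMT} holds if and only if $1\le q\le2$.
\end{corollary}
It was observed in \cite{BN} that the tomographic estimate used there fails for $q>2$. The corollary shows that the weighted inequality itself fails. For $n\ge3$ we have not found the exact threshold: the range $q_n<q\le n$ remains open, which for $n=3$ is $\frac83<q\le3$.

The difficulty in Theorem \ref{t:neg} is that $w$ is nonnegative. To keep $[w]_q$ small for $q$ near $2$, the nonconstant part of a planar weight has to show almost square-root cancellation along lines. Our weight is a nonnegative trigonometric polynomial composed with a nonlinear change of variables, chosen so that each nonconstant term has a nondegenerate phase along every line.

\subsection*{Contextual remarks}
The trigonometric polynomial is obtained by taking a tensor power of a Riesz product, as in Cairo's example \cite{Cairo}, over the real embeddings of a number field of bounded root discriminant. This amplification is the idea of \cite{CFKOZZ}, where it is carried out for the parabola. We need it for a moment curve of high degree, with an additional nondegeneracy condition on the frequencies. That condition, and its use in Section \ref{s:neg}, are what bring the exponent down to $n$. The Whitney decomposition and rescaling in Section \ref{s:red} follow \cite{TVV}.

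\subsubsection*{Organisation}
Theorem \ref{t:pos} is proved in Sections \ref{s:red} and \ref{s:bil}, and Theorem \ref{t:neg} in Sections \ref{s:arith} and \ref{s:neg}.

\subsubsection*{Notation}
We put $d=n-1$ and $\langle\nu\rangle=(1+|\nu|^2)^{1/2}$. For functions on $\R^d\times\R$ and $\R^d\times\R^d$ respectively, let
$$
\rho w(y,\nu)=\int_\R w(y+t\nu,t)\,dt,\qquad\rho^*h(x,t)=\int_{\R^d}h(x-t\nu,\nu)\,d\nu.
$$
If $\omega=(\nu,1)/\langle\nu\rangle$ and $\pi_\omega$ is the orthogonal projection onto $\langle\omega\rangle^\perp$, then
\begin{equation}\label{rhoX}
Xw(\omega,\pi_\omega(y,0))=\langle\nu\rangle\,\rho w(y,\nu),
\end{equation}
and the map $y\mapsto\pi_\omega(y,0)$ has Jacobian $\langle\nu\rangle^{-1}$.

\section{Proof of Theorem \ref{t:pos}}\label{s:red}
\subsection{A local inversion formula}
Fix a large constant $C_0$ and let
$$\Sigma=\{(\xi,\eta)\in\R^d\times\R:\tfrac14\le|\xi|\le4,\ |\eta|\le C_0\}.$$
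Let $\chi\in C_c^\infty(\R^d)$ be nonnegative and equal to $1$ on $B(0,5C_0)$. The operator $w\mapsto\rho^*(\chi(\nu)\rho w)$ is a Fourier multiplier with symbol $2\pi\int\chi(\nu)\delta(\eta+\nu\cdot\xi)\,d\nu$. This symbol is smooth for $\xi\ne0$ and positive on $\Sigma$. Choose $\Psi$ so that $\widehat\Psi\in C_c^\infty(\{\xi\neq0\})$ is the reciprocal of the symbol on $\Sigma$, and define
$$
Sh=\Psi*\rho^*h.
$$
The functions $h$ will always be supported in $\R^d\times\supp\chi$. Then
\begin{equation}\label{Sbound}
\|Sh\|_p\lesssim\|h\|_p,\qquad2\le p\le\infty.
\end{equation}
For $p=\infty$ this is clear. For $p=2$ it follows by duality from $\widehat{\rho F}(\xi,\nu)=\widehat F(\xi,-\nu\cdot\xi)$, because for $|\xi|\sim1$ the map $\nu\mapsto\nu\cdot\xi$ sends Lebesgue measure on $\supp\chi$ to a measure with bounded density. The other cases follow by interpolation.

\begin{lemma}\label{l:inv}
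Let $0<\mu\le\lambda$, $|\nu_0|\le1$ and $A(x,t)=(x/\lambda+t\nu_0/\mu,\,t/\mu)$. For each Schwartz function $w$ there is a function $h$ such that $\|h\|_p\lesssim[w]_q$ whenever $1\le q\le p\le\infty$, and
$$
\mu^{-1}\int F\cdot(w\circ A)=\int F\cdot Sh
$$
for all $F\in L^1(\R^n)$ with Fourier support in $\Sigma$.
\end{lemma}
\begin{proof}
Let $P_\lambda$ be a smooth frequency cutoff to $|\xi|\sim\lambda$ in the first $d$ variables, with symbol $1$ for $\lambda/4\le|\xi|\le4\lambda$. Put $\widetilde w=\mu^{-1}w\circ A$ and $h=\chi(\nu)P_1\rho\widetilde w$. The Fourier transforms of $Sh$ and $\widetilde w$ agree on $\Sigma=-\Sigma$, which gives the identity. Next, $\rho\widetilde w(y,\nu)=\rho w(y/\lambda,\widetilde\nu)$, where $\widetilde\nu=\nu_0+\mu\nu/\lambda$ is bounded for $\nu\in\supp\chi$. By Bernstein's inequality and \eqref{rhoX},
$$
\|P_1\rho\widetilde w(\cdot,\nu)\|_p=\lambda^{d/p}\|P_\lambda\rho w(\cdot,\widetilde\nu)\|_p\lesssim\lambda^{d/q}\|P_\lambda\rho w(\cdot,\widetilde\nu)\|_q\lesssim[w]_q.\qedhere
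$$
\end{proof}
Taking $p=\infty$ and undoing the change of variables, we find that
\begin{equation}\label{plate}
\Big|\int Fw\Big|\lesssim\mu\|F\|_1[w]_q\quad\text{if}\quad\supp\widehat F\subset\{\tfrac\lambda4\le|\xi|\le4\lambda,\ |\eta+\nu_0\cdot\xi|\le C_0\mu\}.
\end{equation}

\subsection{Reduction to a bilinear estimate}
Write $E_\phi f(x,t)=\int e^{i(x\cdot\xi+t\phi(\xi))}f(\xi)\,d\xi$ and $\phi_0(\xi)=(1-|\xi|^2)^{1/2}$. Let $c>0$ be a small dimensional constant, and let $c_0>0$ be small in terms of $c$. For $|\xi_0|\le2c_0$ and $0<\lambda\le3c_0$, consider
\begin{equation}\label{phase}
\phi(\xi)=\lambda^{-2}\big(\phi_0(\xi_0+\lambda\xi)-\phi_0(\xi_0)-\lambda\nabla\phi_0(\xi_0)\cdot\xi\big),\qquad|\xi|\le4.
\end{equation}
These phases have uniformly bounded derivatives of each order, and $\|\nabla^2\phi+I\|\le c$.

\begin{proposition}\label{p:bil}
Let $\phi$ be given by \eqref{phase} with $\lambda\ge R^{-1/2}$, and let $1\le|\xi_*|\le3$. If $f_1$ and $f_2$ are supported in $B(0,c)$ and $B(\xi_*,c)$, then for every cube $Q$ of side $R$,
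$$
\int_Q|E_\phi f_1\,E_\phi f_2|\,|Sh|\lesssim_\varepsilon R^\varepsilon\|h\|_{q_n}\|f_1\|_2\|f_2\|_2.
$$
\end{proposition}

We deduce Theorem \ref{t:pos} from this, assuming as we may that $R$ is large. Since $w\ge0$, a partition of the sphere and rotation invariance allow us to suppose that $\ext=E_{\phi_0}f$, with $f$ supported in $B(0,c_0)$ and $\|f\|_2\sim\|g\|_2$. We may also replace the indicator of $B_R$ by $\gamma_R=\gamma(\cdot/R)$, where $\gamma\ge0$ is a Schwartz function with $\gamma\gtrsim1$ on $B_1$ and with Fourier support in $B_1$.

Let $f_\tau$ be the restriction of $f$ to a cube $\tau$. A Whitney decomposition, stopped at scale $R^{-1/2}$, writes $\gamma_R|E_{\phi_0}f|^2$ as a sum of terms
$$F_{\tau,\tau'}=\gamma_R\,E_{\phi_0}f_\tau\,\overline{E_{\phi_0}f_{\tau'}}.$$
The pairs $(\tau,\tau')$ fall into $O(\log R)$ generations. Within a generation the cubes are disjoint, and each belongs to $O(1)$ pairs. In the last generation, $\tau\cup\tau'$ has diameter $O(R^{-1/2})$. Each other generation has a scale $\lambda\in[R^{-1/2},3c_0]$; its cubes have diameter at most $c\lambda$, and the centres of $\tau$ and $\tau'$ are between $\lambda$ and $3\lambda$ apart. By the Cauchy--Schwarz inequality it is enough to show that
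\begin{equation}\label{pair}
\Big|\int F_{\tau,\tau'}\,w\Big|\lesssim_\varepsilon R^\varepsilon[w]_q\|f_\tau\|_2\|f_{\tau'}\|_2.
\end{equation}
Let $\xi_0$ be the centre of $\tau$, and let $\nu_0=-\nabla\phi_0(\xi_0)$.

Suppose first that the pair has scale $\lambda$, and take $\mu=\lambda^2$ in Lemma \ref{l:inv}. Let $f_1=\lambda^{d/2}f_\tau(\xi_0+\lambda\,\cdot)$ and $f_2=\lambda^{d/2}f_{\tau'}(\xi_0+\lambda\,\cdot)$. A change of variables gives
$$
\int F_{\tau,\tau'}\,w=\mu^{-1}\int F\cdot(w\circ A),\qquad F=(\gamma_R\circ A)\,E_\phi f_1\,\overline{E_\phi f_2}.
$$
The Fourier support of $\gamma_R\circ A$ lies in the set where $|\xi|\le(R\lambda)^{-1}\le R^{-1/2}$ and $|\eta|\le2(R\lambda^2)^{-1}\le2$. Hence $F$ has Fourier support in $\Sigma$, and the integral equals $\int F\cdot Sh$ with $\|h\|_{q_n}\lesssim[w]_q$. Since $A^{-1}$ is bounded, $\gamma_R\circ A\lesssim(1+|(x,t)|/R)^{-2n}$. Applying Proposition \ref{p:bil} on each cube of a tiling of $\R^n$ gives \eqref{pair}.

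Now suppose that the pair is in the last generation. Plancherel's theorem in $x$ gives $\|F_{\tau,\tau'}\|_1\lesssim R\|f_\tau\|_2\|f_{\tau'}\|_2$. On the Fourier support of $F_{\tau,\tau'}$ we have $|\xi|\lesssim R^{-1/2}$ and $|\eta+\nu_0\cdot\xi|\lesssim R^{-1}$. Decompose $F_{\tau,\tau'}$ smoothly into $O(\log R)$ pieces with $|\xi|\sim\lambda\ge R^{-1}$, and a remainder with Fourier support in a ball of radius $O(R^{-1})$ about the origin. The former pieces are controlled by \eqref{plate} with $\mu=R^{-1}$. Decompose the remainder into dyadic annuli of radii $\lambda\lesssim R^{-1}$, and each annulus into $O(1)$ sectors. After a rotation, which preserves $[w]_q$, \eqref{plate} applies to each sector with $\mu=\lambda$ and $\nu_0=0$. Summing in $\lambda$ gives $O(R^{-1}\|F_{\tau,\tau'}\|_1[w]_q)$. This proves \eqref{pair}, and so Theorem \ref{t:pos}.

\begin{remark}
H\"older's inequality, \eqref{Sbound} and the sharp bilinear restriction theorem \cite{Tao} would give Proposition \ref{p:bil} with $\frac{n+2}2$ in place of $q_n$. The argument below gains by using that $Sh$ cannot be large on too much of a tube.
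\end{remark}

\section{Proof of Proposition \ref{p:bil}}\label{s:bil}
Write $E=E_\phi$ and normalise $\|h\|_{q_n}=1$. An \emph{$r$-tube} is a tube of length $r$ and radius $r^{1/2}$.

\begin{lemma}\label{l:split}
For each $r\ge1$ we have $|Sh|\le V_1+V_2$, where $V_1,V_2\ge0$ and
$$
\|V_1\|_{L^{(n+1)/2}(T)}\lesssim1\quad\text{for every $r$-tube }T,\qquad\|V_2\|_2\lesssim r^{\frac{n-2}4}.
$$
\end{lemma}
\begin{proof}
If $n=2$, take $V_1=0$ and use \eqref{Sbound}. Let $n\ge3$, so that $p=\frac{n+1}2\ge2$. Write $h=h_1+h_2$, where $h_1$ is the part of $h$ on which $|h|\le r^{-n/(n+1)}$, and put $V_i=|Sh_i|$. Since $q_n-2=\frac{(n-2)(n+1)}{2n}$,
$$
\|V_2\|_2^2\lesssim\|h_2\|_2^2\le r^{\frac n{n+1}(q_n-2)}=r^{\frac{n-2}2}.
$$
Given $T$, let $h_T$ be the restriction of $h_1$ to those $(y,\nu)$ for which the line $\{(y+t\nu,t):t\in\R\}$ meets the $r^{1/2}$-neighbourhood of $T$. For each $\nu\in\supp\chi$, these $y$ lie within $O(r^{1/2})$ of a segment of length $O(r)$ in $\R^d$, and so form a set of measure $O(r^{n/2})$. By \eqref{Sbound},
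$$\|Sh_T\|_p\lesssim r^{-\frac n{n+1}}r^{\frac n{2p}}=1.$$
The bounded function $\rho^*(h_1-h_T)$ vanishes on the $r^{1/2}$-neighbourhood of $T$. Hence $S(h_1-h_T)=O(r^{-2n})$ on $T$.
\end{proof}

To deal with $V_1$ we use the following consequence of refined decoupling.
\begin{theorem}[{\cite[Theorem 1.2]{CIW}}]
For $r\ge1$, $V\ge0$ and $\varepsilon>0$,
$$
\int_{B_r}|\ext|^2V\lesssim_\varepsilon r^\varepsilon\sup_T\|V\|_{L^{(n+1)/2}(T)}\|g\|_2^2,
$$
where $T$ ranges over the $r$-tubes whose direction is normal to $\Sph$ at a point of $\supp g$.
\end{theorem}
Apply this on a ball of radius $Cr/\lambda^2$, and change variables by the map $A$ with $\mu=\lambda^2$ as in Section \ref{s:red}. The norm $\|V\|_{(n+1)/2}$ is invariant under $V\mapsto\lambda^{-2}V\circ A$, and $A^{-1}$ maps each relevant tube into $O(1)$ $r$-tubes. Since $r/\lambda^2\le R^2$ for $r\le R$, we obtain
\begin{equation}\label{CIW}
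\int_Q|Ef|^2V_1\lesssim_\varepsilon R^\varepsilon\|f\|_2^2
\end{equation}
for every cube $Q$ of side $r\le R$ and every $f$ supported in $B(0,4)$.

To deal with $V_2$ we use the $L^2$ estimate behind the bilinear restriction theorem. It is due to Wolff \cite{Wolff} for the cone and Tao \cite{Tao} for the paraboloid. We prove the form that we need, assigning tubes to cubes in the manner of \cite{TaoCone}.

\begin{lemma}\label{l:twoends}
Let $0<\varepsilon<\frac1{10}$ and let $r$ be large. Partition a cube $Q$ of side $r$ into cubes $Q'$ of side $r'\sim r^{1-\varepsilon}$. Let $f_1,f_2$ be supported in $B(0,2c)$ and $B(\xi_*,2c)$. Then there are functions $f_{i,Q'}$, supported within $O(r^{-1/2})$ of $\supp f_i$, such that $\sum_{Q'}\|f_{i,Q'}\|_2^2\lesssim\|f_i\|_2^2$ and
$$
\|Ef_1Ef_2-Ef_{1,Q'}Ef_{2,Q'}\|_{L^2(Q')}\lesssim_\varepsilon r^{C\varepsilon-\frac{n-2}4}\|f_1\|_2\|f_2\|_2.
$$
\end{lemma}
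\begin{proof}
We may suppose that $Q$ is centred at the origin and $\|f_i\|_2=1$. Take the standard wave packet decomposition (see \cite[Lemma 4.1]{Tao})
$$
f_i=\sum_{T\in\mathbb T_i}f_T,\qquad f_T(\xi)=c_Tr^{d/4}e^{-iy_T\cdot\xi}\psi(r^{1/2}(\xi-\xi_T)),
$$
where $\psi$ is a fixed bump function, $(y_T,\xi_T)\in r^{1/2}\Z^d\times r^{-1/2}\Z^d$, $c_T\ne0$, and $\sum|c_T|^2\lesssim1$. For any subcollection, $\|\sum f_T\|_2^2\lesssim\sum|c_T|^2$. Also $|Ef_T|\lesssim r^{-d/4}|c_T|$. We identify $T$ with the tube
$$\{|x-y_T-t\nu_T|\le r^{1/2+\varepsilon},\ |t|\le r\},\qquad\nu_T=-\nabla\phi(\xi_T).$$
At a point of $Q$, the tubes not containing that point contribute $O_\varepsilon(r^{-10n})$ in total, and we ignore them.

Divide each $Q'$ into small cubes $\Box$ of side $\sim r^{1/2}$. For $T_1\in\mathbb T_1$, let $m(T_1,Q')$ be the sum of $|c_T|^2$ over those $T\in\mathbb T_2$ for which $T$ and $T_1$ meet a common small cube of $Q'$. Let $Q(T_1)$ be a cube $Q'$ maximising this sum, and let $m(T_1)$ be the maximum. Define $f_{1,Q'}$ to be the sum of the $f_{T_1}$ for which $Q(T_1)$ equals or touches $Q'$. Define $f_{2,Q'}$ symmetrically. The claims about supports and norms are then clear. Since
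$$Ef_1Ef_2-Ef_{1,Q'}Ef_{2,Q'}=E(f_1-f_{1,Q'})Ef_2+Ef_{1,Q'}E(f_2-f_{2,Q'}),$$
it suffices by symmetry to estimate
$$
I=\Big\|\sum_{T_1\in\mathbb T_1'}Ef_{T_1}\sum_{T_2\in\mathbb T_2'}Ef_{T_2}\Big\|_{L^2(Q')}^2,
$$
where $\mathbb T_i'\subset\mathbb T_i$ and $\operatorname{dist}(Q(T_1),Q')\ge r'$ for all $T_1\in\mathbb T_1'$.

For $\Box\subset Q'$ and $\zeta=(\zeta',\zeta_n)\in r^{-1/2}\Z^n$, let $\Pi(\Box,\zeta)$ consist of the pairs in $\mathbb T_1'\times\mathbb T_2'$ that both meet $\Box$ and satisfy
$$\big(\xi_{T_1}+\xi_{T_2},\phi(\xi_{T_1})+\phi(\xi_{T_2})\big)\in\zeta+[0,r^{-1/2})^n.$$
Majorise the indicator of $\Box$ by a bump function with Fourier support in $B(0,r^{-1/2})$. Plancherel's theorem and the Cauchy--Schwarz inequality give
$$
I\lesssim r^{\frac n2-d}\sum_{\Box,\zeta}\Big(\sum_{\Pi(\Box,\zeta)}|c_{T_1}c_{T_2}|\Big)^2
\le r^{-\frac{n-2}2}\sum_{\Box,\zeta}\Big(\sum_{\Pi(\Box,\zeta)}\frac{|c_{T_1}c_{T_2}|^2}{m(T_1)}\Big)\Big(\sum_{\Pi(\Box,\zeta)}m(T_1)\Big).
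$$
Two transversal tubes meet $O(r^{C\varepsilon})$ common small cubes. So the first factor, summed over $\Box$ and $\zeta$, is $O(r^{C\varepsilon})$. It remains to show that the second factor is $O(r^{C\varepsilon})$ for each $\Box$ and $\zeta$.

Each $T_1$ occurs in $O(r^{C\varepsilon})$ pairs of $\Pi(\Box,\zeta)$. By the definition of $m(T_1)$, it is enough to fix $T\in\mathbb T_2$ and show that only $O(r^{C\varepsilon})$ of these $T_1$ meet a small cube of $Q(T_1)$ that $T$ also meets. Let two such tubes have frequencies $\xi,\xi'$ and velocities $\nu,\nu'$. Both pass through $\Box$, and they come near $T$ after times $s,s'$ with $r'\lesssim|s|,|s'|\lesssim r$. Hence
$$
s(\nu-\nu_T)=s'(\nu'-\nu_T)+O(r^{1/2+\varepsilon}),
$$
so $\nu'-\nu$ is within $O(r^{-1/2+2\varepsilon})$ of a multiple of $\nu-\nu_T=-\xi_*+O(c)$. Since $\|\nabla^2\phi+I\|\le c$, the component of $\xi'-\xi$ orthogonal to $\xi_*$ has size $O(c|\xi'-\xi|+r^{-1/2+2\varepsilon})$. On the other hand, the function $\phi(\cdot)+\phi(\zeta'-\cdot)$ equals $\zeta_n+O(r^{-1/2})$ at both $\xi$ and $\xi'$, and its gradient is $\xi_*+O(c)$ between them. So the component along $\xi_*$ obeys the same bound. For small $c$ this forces $|\xi'-\xi|\lesssim r^{-1/2+2\varepsilon}$, which leaves $O(r^{C\varepsilon})$ tubes through $\Box$.
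\end{proof}

We can now prove the proposition. Let $M(r,c')$ be the least constant such that
$$\int_Q|Ef_1Ef_2||Sh|\le M(r,c')\|f_1\|_2\|f_2\|_2$$
for all cubes $Q$ of side $r$ and all $f_1,f_2$ supported in $B(0,c')$ and $B(\xi_*,c')$. Let $R^\varepsilon\le r\le R$ and $c'\le2c$, and apply Lemmas \ref{l:split} and \ref{l:twoends} at scale $r$. Put $G=Ef_1Ef_2-Ef_{1,Q'}Ef_{2,Q'}$. By the Cauchy--Schwarz inequality, \eqref{CIW} and the two lemmas,
$$
\int_{Q'}|G|V_1+\|G\|_{L^2(Q')}\|V_2\|_2\lesssim_\varepsilon R^{C\varepsilon}\|f_1\|_2\|f_2\|_2.
$$
There are $O(r^{n\varepsilon})$ cubes $Q'$, and $\sum_{Q'}\|f_{1,Q'}\|_2\|f_{2,Q'}\|_2\lesssim\|f_1\|_2\|f_2\|_2$. Therefore
$$
M(r,c')\le C\,M(r',c'+Cr^{-1/2})+C_\varepsilon R^{C\varepsilon}.
$$
Starting from $(R,c)$, we reach a scale $r\le R^\varepsilon$ in $O_\varepsilon(1)$ steps. If $R$ is large in terms of $\varepsilon$, the radii stay below $2c$ throughout. At the last scale $M\lesssim R^{n\varepsilon}$, by \eqref{Sbound} and $\|Ef_i\|_\infty\lesssim\|f_i\|_2$. Hence $M(R,c)\lesssim_\varepsilon R^{C\varepsilon}$, as required.

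\section{An arithmetic construction}\label{s:arith}
Fix an integer $D\ge3$, and for $s\in\R$ and $\gamma\in\R^D$ let
$$
\Gamma(s)=(s,s^2,\dots,s^D),\qquad\Delta(\gamma)=4\gamma_1\gamma_3-3\gamma_2^2.
$$
The form $\Delta$ vanishes on every tangent vector to $\Gamma$, but on no nonzero chord. It will measure the curvature of the phases in Section \ref{s:neg}.

\begin{proposition}\label{p:arith}
There is $B=B(D)\ge2$ such that the following holds for infinitely many $N$, with $H=B^N$. There are nonempty sets $J\subset[-B,B]$ and $\G\subset[-B,B]^D$, each with at most $H$ elements, and coefficients $c_\gamma\in(0,1]$, $\gamma\in\G$, with $0\in\G$ and $c_0=1$, such that:
\begin{enumerate}[(i)]
\item $W(y)=\sum_{\gamma\in\G}c_\gamma e^{i\gamma\cdot y}\ge0$ for all $y\in\R^D$;
\item $\Gamma(j)-\Gamma(j')\in\G$ for all $j,j'\in J$, and $\sum_{j,j'\in J}c_{\Gamma(j)-\Gamma(j')}\ge2^N\#J$;
\item the first nonzero coordinate of any nonzero element of $\G-\G$ has modulus at least $H^{-1}$;
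\item if $\gamma\in\G$ and $\gamma_1\ne0$, then $|\Delta(\gamma)|\ge H^{-1}$.
\end{enumerate}
\end{proposition}
We use Martinet's theorem \cite{Martinet}: there are totally real number fields of arbitrarily large degree $N$ with discriminant at most $1059^N$.

\begin{proof}
We first build a function on $\R^D$ that does not depend on $N$. Fix an integer $m\ge264\,(4/3)^D$ and algebraically independent numbers $\alpha_1,\dots,\alpha_m\in[1,2]$. For nonzero $\epsilon\in\{-1,0,1\}^m$, the number $\Delta(\sum_k\epsilon_k\Gamma(\alpha_k))$ is a polynomial in the $\alpha_k$ with integer coefficients, in which $\alpha_k^4$ has coefficient $\epsilon_k^2$. It is therefore nonzero. For a large constant $M$ define
$$
\vartheta_0(\gamma)=\prod_{l=1}^D\Big(1-\frac{|\gamma_l|}{l(3M)^{l-1}}\Big)_+,\qquad
\vartheta(\gamma)=\sum_{\epsilon\in\{-1,0,1\}^m}2^{-\sum|\epsilon_k|}\,\vartheta_0\Big(\gamma-\sum_k\epsilon_k\Gamma(M\alpha_k)\Big).
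$$
The function $\vartheta$ is positive definite, being the Fourier transform of a product of Fej\'er kernels and the Riesz product $\prod_k(1+\cos(\Gamma(M\alpha_k)\cdot y))$. The dilation $\gamma_l\mapsto M^{-l}\gamma_l$ multiplies $\Delta$ by $M^{-4}$ and shrinks the support of $\vartheta_0$ to size $O(1/M)$. So for large $M$, $\Delta$ does not vanish on the support of any term with $\epsilon\ne0$. Consequently $0\le\vartheta\le\vartheta(0)=1$, and
\begin{equation}\label{avoid}
\vartheta(\gamma)\ne0\ \text{ and }\ |\gamma_1|\ge1\quad\Longrightarrow\quad\Delta(\gamma)\ne0.
\end{equation}
Let $I$ be the union of the intervals $[M\alpha_k,M\alpha_k+\frac14]$, which are disjoint for large $M$. On the $k$th interval, $0\le s^l-(M\alpha_k)^l\le\frac14l(3M)^{l-1}$. Hence
\begin{equation}\label{chord}
\vartheta(\Gamma(s)-\Gamma(s'))\ge\tfrac14\big(\tfrac34\big)^D\qquad(s,s'\in I).
\end{equation}

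For $z\in\R$, define the unipotent lower triangular map $A_z$ by $(A_z\gamma)_l=\sum_{k=1}^l\binom lk(-z)^{l-k}\gamma_k$. Direct calculation gives
$$
A_z(\Gamma(s)-\Gamma(s'))=\Gamma(s-z)-\Gamma(s'-z),\qquad\Delta(A_z\gamma)=\Delta(\gamma).
$$

Now take one of Martinet's fields, with ring of integers $\mathcal O$ and real embeddings $\sigma_1,\dots,\sigma_N$. Identify $\mathcal O$ with $\sigma_1(\mathcal O)\subset\R$. The lattice $\{(\sigma_ij)_{i\le N}:j\in\mathcal O\}$ has covolume at most $33^N$. Averaging over translates, we find $z\in\R^N$ for which
$$
J=\{j\in\mathcal O:\sigma_ij-z_i\in I\text{ for all }i\}
$$
has at least $(m/132)^N$ elements. Adding the same integer to every $z_i$, we may assume that $|z_1|\le1$. For $\gamma\in\mathcal O^D$ put
$$
c_\gamma=\prod_{i=1}^N\vartheta(A_{z_i}\sigma_i\gamma),\qquad\G=\{\gamma\in\mathcal O^D:c_\gamma\ne0\}.
$$
Since $|z_1|\le1$, the sets $J\subset\R$ and $\G\subset\R^D$ are bounded independently of $N$. Below, constants depend only on $D$.

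The conjugates of a nonzero algebraic integer have product at least $1$ in modulus. So the lattice is $1$-separated in the supremum norm, and a cube of side $O(1)$ contains at most $C^N$ of its points. This bounds $\#J$. It also bounds $\#\G$, because once $\gamma_1,\dots,\gamma_{l-1}$ are fixed, each $\sigma_i\gamma_l$ is confined to an interval of length $O(1)$.

The function $\gamma\mapsto c_\gamma$ is positive definite on the group $\mathcal O^D$ and finitely supported, which gives (i). By \eqref{chord}, $c_{\Gamma(j)-\Gamma(j')}\ge(\frac14(\frac34)^D)^N$ for $j,j'\in J$, so (ii) follows from the choice of $m$.

If $\gamma_l$ is the first nonzero coordinate of $\gamma\in\G-\G$, then $\sigma_i\gamma_l=(A_{z_i}\sigma_i\gamma)_l=O(1)$ for every $i$. Hence $|\gamma_l|\ge C^{-N}$, which is (iii).

Finally let $\gamma\in\G$ with $\gamma_1\ne0$. Then $|\sigma_i\gamma_1|\ge1$ for some $i$, and \eqref{avoid} shows that $\sigma_i\Delta(\gamma)=\Delta(A_{z_i}\sigma_i\gamma)\ne0$. Thus $\Delta(\gamma)$ is a nonzero algebraic integer, and all its conjugates are $O(1)$. This gives (iv).
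\end{proof}

\section{Proof of Theorem \ref{t:neg}}\label{s:neg}
Fix $q>n$ and put $s=(n-1)/q<1$. Choose $D$ with
\begin{equation}\label{Dchoice}
(D-\tfrac32)(1-\tfrac nq)\ge3,
\end{equation}
and take $J,\G,W,H$ from Proposition \ref{p:arith}, with $N$ large. For a large constant $L$, set
$$
\delta=H^{-L},\qquad\Lambda=\delta^{\frac32-D},\qquad\kappa=\Lambda^{-2n}.
$$
Implicit constants do not depend on $N$. We write $Y\lessapprox Z$ for $Y\lesssim H^CZ$ with $C$ independent of $N$ and $L$. Any fixed positive power of $\delta$ absorbs such a factor once $L$ is large enough.

Points of $\R^n$ are now written $(z,t)$, with $z=(x,x')\in\R\times\R^{n-2}$. When $n=2$, the variable $x'$ and all factors depending on it are omitted.

\subsection{The weight}
Define $\psi=(\psi_1,\dots,\psi_D)$ by
$$
\psi_1=x+\tfrac12\delta x^2,\qquad\psi_l=-\tfrac12(-\delta)^{l-2}t^{l-1}(1+\delta x)^2\quad(l\ge2).
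$$
These are the first $D$ Taylor coefficients in $j$ of the phase of a Schr\"odinger wave: for bounded $j,x,t$,
\begin{equation}\label{taylor}
\frac{jx+\frac12\delta jx^2-\frac12j^2t}{1+\delta jt}=\Gamma(j)\cdot\psi(x,t)+O(\delta^{D-1}).
\end{equation}
For nonzero $\gamma\in\G-\G$, let $\Phi_\gamma=\Lambda\,\gamma\cdot\psi$, and let $l(\gamma)$ be the index of the first nonzero coordinate of $\gamma$. Put
$$
\Lambda_1=F_1=\Lambda,\qquad\Lambda_l=\Lambda\delta^{l-2},\quad F_l=\max(1,\delta\Lambda_l)\quad(2\le l\le D),\qquad F_{D+1}=1.
$$
The $F_l$ are nonincreasing. Since $\Lambda_D=\delta^{-1/2}$, we have
\begin{equation}\label{gap}
\Lambda_l\ge\delta^{-1/2}F_l\qquad(2\le l\le D).
\end{equation}
We work on $\Omega=[-1,1]\times[1,2]$. If $l(\gamma)=1$, then in $C^2(\Omega)$
\begin{equation}\label{level1}
\Lambda^{-1}\Phi_\gamma=\gamma_1x-\tfrac12\gamma_2t+\delta\big(\tfrac12\gamma_1x^2-\gamma_2xt+\tfrac12\gamma_3t^2\big)+O(\delta^2).
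\end{equation}
If $l(\gamma)=l\ge2$, then by (iii)
\begin{equation}\label{levell}
\Phi_\gamma=\theta\,(1+\delta x)^2\big(t^{l-1}+\mathrm{e}(t)\big),\qquad H^{-1}\Lambda_l\lesssim|\theta|\lesssim\Lambda_l,\qquad\|\mathrm e\|_{C^2[1,2]}\lessapprox\delta.
\end{equation}
In both cases $\|\partial_x\Phi_\gamma\|_{C^1(\Omega)}\lesssim F_{l(\gamma)}$ and $\|\partial_t\Phi_\gamma\|_{C^1(\Omega)}\lesssim\Lambda$.

Let $a\ge0$ be a fixed nonzero smooth function supported in $\Omega$. Let $\varphi$ be a nonzero, real, even Schwartz function on $\R$ with compact Fourier support, and put
$$b(x')=\prod_i\int_{|x_i'|}^\infty r\varphi(r)^2\,dr,\qquad b_l(x')=b(F_l^{1/2}x').$$
Then $b$ is a nonnegative Schwartz function with compact Fourier support, $b(0)>0$, and $b_1\le b_2\le\dots\le b_{D+1}$. Define
$$
u=a\,b_{D+1}+\sum_{\gamma\in\G\setminus\{0\}}c_\gamma u_\gamma,\qquad u_\gamma=a(x,t)\,e^{i\Phi_\gamma(x,t)}\,b_{l(\gamma)}(x').
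$$
Let $W_l$ be the sum of the terms of $W$ with $\gamma_1=\dots=\gamma_{l-1}=0$. It is the mean of $W$ in its first $l-1$ variables, so $W_l\ge0$. Summation by parts gives
\begin{equation}\label{ulower}
u=a\,W(\Lambda\psi)\,b_1+a\sum_{l=2}^{D+1}W_l(\Lambda\psi)(b_l-b_{l-1})\ge a\,W(\Lambda\psi)\,b_1\ge0.
\end{equation}
Our weight is
$$
w(z,t)=\kappa^2\Lambda^{-1}u(\kappa z/\Lambda,\,\kappa^2t/\Lambda).
$$

\subsection{The upper bound for $[w]_q$}
For a function $u^*$ on $\R^n$ let $w^*$ be its rescaling by the last formula, and put
$$
\N(u^*)=\sup_{\nu\in\R^d}\langle\kappa\nu\rangle^{1-1/q}\|\rho u^*(\cdot,\nu)\|_q.
$$
We have $\rho w^*(y,\kappa\nu)=\rho u^*(\kappa y/\Lambda,\nu)$, so \eqref{rhoX} gives $\|Xw^*\|_{L^\infty_\omega L^q_v}=(\Lambda/\kappa)^s\N(u^*)$. Also $\nabla w^*$ is $\kappa/\Lambda$ times the rescaling of $\nabla_\kappa u^*:=(\nabla_zu^*,\kappa\partial_tu^*)$. The elementary inequality $\|(-\Delta)^{s/2}f\|_q\lesssim\|f\|_q^{1-s}\|\nabla f\|_q^s$ therefore gives
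\begin{equation}\label{interp}
[w^*]_q\lesssim\N(u^*)^{1-s}\N(\nabla_\kappa u^*)^s.
\end{equation}

\begin{lemma}\label{l:flat}
Let $\gamma\in\G\setminus\{0\}$, $l=l(\gamma)$ and $F=F_l$. Let $u^*=a^*(x,t)e^{i\Phi_\gamma(x,t)}b^*(F^{1/2}x')$, where $a^*$ is supported in $\Omega$ with $\|a^*\|_{C^1}\lesssim1$, and $b^*$ is $b$ or one of its first derivatives. Then
$$
\N(u^*)\lessapprox\delta^{\varepsilon_0}F^{-s},\qquad\varepsilon_0=\min\big(\tfrac14,\tfrac12-\tfrac1q\big).
$$
\end{lemma}
\begin{proof}
Write $\nu=(\nu_1,\nu')$ and $\mathcal E=F^{\frac{n-2}{2q}}\|\rho u^*(\cdot,\nu)\|_q$. We must show that
$$\langle\kappa\nu\rangle^{1-1/q}\mathcal E\lessapprox\delta^{\varepsilon_0}F^{-\frac n{2q}}.$$
By \eqref{Dchoice}, \eqref{gap} and $q>n$, the right-hand side dominates each of
\begin{equation}\label{targets}
\Lambda_l^{-1/2},\qquad(\delta\Lambda)^{-1/2}\ \text{ (if $l=1$)},\qquad\delta^{\frac12-\frac1q}F^{-1/2}.
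\end{equation}

We have $\|\rho u^*(\cdot,\nu)\|_1\le\|u^*\|_1\lesssim F^{-(n-2)/2}$ and $\|\rho u^*(\cdot,\nu)\|_\infty\lesssim(1+|\nu_1|+F^{1/2}|\nu'|)^{-1}$. Hence
\begin{equation}\label{trivial}
\mathcal E\lesssim(1+|\nu_1|+F^{1/2}|\nu'|)^{\frac1q-1}.
\end{equation}
Since $1-\frac1q>\frac12$, this settles the case $|\nu|\ge\kappa^{-1}$, and also the case $F^{1/2}|\nu'|\ge H^{-5}\Lambda_l$. Assume from now on that neither holds, so that $\langle\kappa\nu\rangle\sim1$. Put
$$
G(y_1,\eta)=\int(a^*e^{i\Phi_\gamma})(y_1+t\nu_1,t)\,e^{i\eta t}\,dt.
$$
This is $O(\langle\nu_1\rangle^{-1})$, and it vanishes unless $y_1$ lies in an interval of length $O(\langle\nu_1\rangle)$. For fixed $y_1$, the function $\rho u^*(y_1,\cdot,\nu)$ is obtained from $b^*(F^{1/2}\cdot)$ by the Fourier multiplier $G(y_1,\nu'\cdot\xi')$. On the relevant Fourier support $|\xi'|\lesssim F^{1/2}$. By the Hausdorff--Young inequality,
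\begin{equation}\label{HY}
\mathcal E\lesssim\langle\nu_1\rangle^{1/q}\sup\{|G(y_1,\eta)|:y_1\in\R,\ |\eta|\lesssim H^{-5}\Lambda_l\}.
\end{equation}
We estimate $G$ by integration by parts or by van der Corput's lemma \cite[Chapter VIII]{Stein}. Its amplitude has bounded variation, uniformly in the line.

\emph{Case 1: $l=1$.} Parametrise the line by arclength, with direction $e=(\nu_1,1)/\langle\nu_1\rangle$. Let
$$
\ell=2\gamma_1e_1-\gamma_2e_2,\qquad\mathcal Q=\gamma_1e_1^2-2\gamma_2e_1e_2+\gamma_3e_2^2.
$$
By \eqref{level1}, the first two derivatives of the phase $\Phi_\gamma+\eta t$ are $\Lambda(\frac12\ell+O(H^{-5}))$ and $\delta\Lambda(\mathcal Q+O(\delta))$. If $|\ell|\ge H^{-4}$, integration by parts gives $\langle\nu_1\rangle|G|\lessapprox\Lambda^{-1}$. If $|\ell|<H^{-4}$, then $|e_2|\gtrsim H^{-1}$, because $|\gamma_1|\ge H^{-1}$. The identity
$$
4\gamma_1\mathcal Q=\ell\,(2\gamma_1e_1-3\gamma_2e_2)+\Delta(\gamma)e_2^2
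$$
and (iv) then give $|\mathcal Q|\gtrsim H^{-3}$, so $\langle\nu_1\rangle|G|\lessapprox(\delta\Lambda)^{-1/2}$. Either way $\mathcal E\lessapprox(\delta\Lambda)^{-1/2}$.

\emph{Case 2: $l\ge2$ and $|\delta\nu_1|\le c_1$}, where $c_1=c_1(D)$ is small. Parametrise the line by $t$. By \eqref{levell}, the phase has first derivative of size $\sim|\theta|$ and second derivative $O(|\theta|)$. Hence $|G|\lessapprox\min(\Lambda_l^{-1},\langle\nu_1\rangle^{-1})$, and $\mathcal E\lessapprox\Lambda_l^{1/q-1}\le\Lambda_l^{-1/2}$.

\emph{Case 3: $l\ge2$ and $|\delta\nu_1|>c_1$.} Parametrise the line by $x$. Inside $\Omega$ we have $t=t_0+O(\delta)$ for some $t_0\in[1,2]$. Put $k=l-1$ and $p=(\delta\nu_1t_0)^{-1}=O(1)$. By \eqref{levell}, the first two derivatives of the phase are
$$
\delta\theta t_0^k\big(2+kp+o(1)\big)\quad\text{and}\quad\delta^2\theta t_0^k\big(2+4kp+k(k-1)p^2+o(1)\big),
$$
where $o(1)\to0$ uniformly as $N\to\infty$. At $p=-2/k$ the second polynomial equals $-2-4/k$, so one of the two has modulus $\gtrsim1$. Therefore
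$$
|\nu_1||G|\lessapprox\min\big(1,(\delta^2\Lambda_l)^{-1/2}\big)\le(\delta F)^{-1/2}.
$$
As $|\nu_1|\gtrsim\delta^{-1}$, \eqref{HY} gives $\mathcal E\lessapprox\delta^{1/2-1/q}F^{-1/2}$.

In each case we have obtained one of the bounds \eqref{targets}.
\end{proof}

The function $u_\gamma$ has the form in the lemma. So does each component of $F_{l(\gamma)}^{-1}\nabla_\kappa u_\gamma$, because $\kappa\Lambda\le1$. By \eqref{interp}, $u_\gamma$ contributes $\lessapprox\delta^{\varepsilon_0}$ to $[w]_q$. The term $a\,b_{D+1}$ contributes $O(1)$, by \eqref{interp} and the argument for \eqref{trivial} with $F=1$. There are at most $H$ terms, so for large $L$,
\begin{equation}\label{wnorm}
[w]_q\lesssim1.
\end{equation}

\subsection{The function $g$}
Define a Schwartz function $f$ on $\R^d$, and then $U$, by
$$
U(z,t)=\int e^{i\Lambda(z\cdot\xi-t|\xi|^2/2)}f(\xi)\,d\xi,\qquad U(z,0)=e^{-\Lambda|x'|^2/2}\sum_{j\in J}e^{i\Lambda j\psi_1(x)-x^2/2}.
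$$
By (ii) and (iii), $J$ is $H^{-1}$-separated. For $j\ne j'$ the Gaussian integral $\int e^{i\Lambda(j-j')\psi_1-x^2}dx$ is therefore $\lessapprox(\delta\Lambda)^{-1/2}$. Plancherel's theorem gives
\begin{equation}\label{fnorm}
\|f\|_2^2\lesssim\Lambda^{d-\frac{n-2}2}\,\#J.
\end{equation}
The Schr\"odinger evolution of a Gaussian is explicit. We have $U=U'(x',t)\sum_jU_j(x,t)$, where $|U'|\sim1$ for $|x'|\le\Lambda^{-1/2}$ and $|t|\le2$, and
$$
U_j=(1+\beta t)^{-1/2}\exp\Big(i\Lambda\,\frac{jx+\frac12\beta x^2-\frac12j^2t}{1+\beta t}\Big),\qquad\beta=\delta j+i\Lambda^{-1}.
$$
The derivative of the fraction with respect to $\beta$ is $\frac12(x-jt)^2(1+\beta t)^{-2}$. Together with \eqref{taylor} and $\Lambda\delta^{D-1}=\delta^{1/2}$, this shows that
\begin{equation}\label{Uj}
U_j=e^{-(x-jt)^2/2}\,e^{i\Lambda\Gamma(j)\cdot\psi}+O(\delta^{1/2})\qquad\text{on }\Omega.
\end{equation}

Now define $g$, supported on a cap of the sphere, by
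$$
\ext(z,t)=\int_{|\xi|\le1/2}e^{i(z\cdot\xi+t\sqrt{1-|\xi|^2})}\kappa^{-d}f(\xi/\kappa)\,d\xi.
$$
Then $\|g\|_2^2\lesssim\kappa^{-d}\|f\|_2^2$. Expanding the square root, for $|t|\le2$ we get
$$
e^{-i\Lambda t/\kappa^2}\,\ext(\Lambda z/\kappa,\Lambda t/\kappa^2)=U(z,t)+O\Big(\Lambda\kappa^2\int|\xi|^4|f|\Big).
$$
All derivatives $(\Lambda^{-1}\nabla_z)^kU(\cdot,0)$ have $L^2$ norm $O_k(H)$. By the Cauchy--Schwarz inequality and Plancherel's theorem, $\int|\xi|^4|f|\lesssim H\Lambda^{d/2}$. The error above is thus $O(\delta)$.

Let $R=3\Lambda/\kappa^2$. Since $w\ge0$, we may restrict the integral over $B_R$ to the rescaled copy of the set where $(x,t)\in\Omega$ and $|x'|\le c\Lambda^{-1/2}$. There $b_1\gtrsim1$. By \eqref{ulower} and \eqref{Uj},
\begin{equation}\label{lower}
\int_{B_R}|\ext|^2w\gtrsim(\Lambda/\kappa)^d\Lambda^{-\frac{n-2}2}\Big(\sum_{j,j'\in J}\sum_{\gamma\in\G}c_\gamma\int a_{j,j'}\,e^{i\Lambda(\gamma+\Gamma(j)-\Gamma(j'))\cdot\psi}\,dx\,dt-CH^3\delta^{1/2}\Big),
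\end{equation}
where $a_{j,j'}=a\,e^{-(x-jt)^2/2-(x-j't)^2/2}$. Since $|j|,|j'|\le B$, these amplitudes are bounded in $C^1$ and have integral $\gtrsim1$. By (ii), the terms with $\gamma=\Gamma(j')-\Gamma(j)$ sum to $\gtrsim2^N\#J$.

In each of the other terms, of which there are at most $H^3$, the frequency $\gamma+\Gamma(j)-\Gamma(j')$ is a nonzero element of $\G-\G$. Integrate by parts, in $x$ using \eqref{level1} or in $t$ using \eqref{levell}. This shows that each such term is $\lessapprox\Lambda_D^{-1}=\delta^{1/2}$. For large $L$, \eqref{lower}, \eqref{fnorm} and \eqref{wnorm} now give
$$
\int_{B_R}|\ext|^2w\gtrsim\kappa^{-d}\Lambda^{d-\frac{n-2}2}\,2^N\#J\gtrsim2^N[w]_q\|g\|_2^2.
$$
Finally, $R=3B^{NL(D-3/2)(4n+1)}$, where $B$, $L$ and $D$ depend only on $n$ and $q$. So $2^N\ge R^{2\alpha}$ for some $\alpha=\alpha(n,q)>0$, and letting $N\to\infty$ proves Theorem \ref{t:neg}. \qed

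\begin{thebibliography}{99}

\bibitem{BGNO} J. Bennett, S. Guti\'errez, S. Nakamura and I. Oliveira, \emph{A phase-space approach to weighted Fourier extension inequalities}, arXiv:2406.14886.

\bibitem{BN} J. Bennett and S. Nakamura, \emph{Tomography bounds for the Fourier extension operator and applications}, Math. Ann. \textbf{380} (2021), 119--159; arXiv:2001.01674.

\bibitem{Cairo} H. Cairo, \emph{A counterexample to the Mizohata--Takeuchi conjecture}, arXiv:2502.06137.

\bibitem{CFKOZZ} H. Cairo, I. Gottlieb Fenves, V. Kova\v{c}, I. Oliveira, D. Zakharov and R. Zhang, \emph{Power loss for the local Mizohata--Takeuchi estimate on smooth hypersurfaces}, arXiv:2611.22465.

\bibitem{CIW} A. Carbery, M. Iliopoulou and H. Wang, \emph{Some sharp inequalities of Mizohata--Takeuchi-type}, Rev. Mat. Iberoam. \textbf{40} (2024), 1387--1418.

\bibitem{Martinet} J. Martinet, \emph{Tours de corps de classes et estimations de discriminants}, Invent. Math. \textbf{44} (1978), 65--73.

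\bibitem{Stein} E. M. Stein, \emph{Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals}, Princeton University Press, 1993.

\bibitem{TaoCone} T. Tao, \emph{Endpoint bilinear restriction theorems for the cone, and some sharp null form estimates}, Math. Z. \textbf{238} (2001), 215--268.

\bibitem{Tao} T. Tao, \emph{A sharp bilinear restriction estimate for paraboloids}, Geom. Funct. Anal. \textbf{13} (2003), 1359--1384.

\bibitem{TVV} T. Tao, A. Vargas and L. Vega, \emph{A bilinear approach to the restriction and Kakeya conjectures}, J. Amer. Math. Soc. \textbf{11} (1998), 967--1000.

\bibitem{Tierney} A. Tierney, \emph{Wigner representations and weighted $L^2$ inequalities for the Fourier extension operator for curves}, arXiv:2611.38182.

\bibitem{Wolff} T. Wolff, \emph{A sharp bilinear cone restriction estimate}, Ann. of Math. \textbf{153} (2001), 661--698.

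\end{thebibliography}

\end{document}
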